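\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{open}[theo]{Open problem}

\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\CPF}{CPF}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Inv}{Inv}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cH}{\mathcal{H}}

\title{Rational associahedra and cluster parking functions\\ for Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be an irreducible Weyl group of rank $n$ with Coxeter number $h$, and let $p>h$ be coprime to $h$. We construct a flag, shellable simplicial complex whose facets are counted by the rational Catalan number $\Cat_p(W)$, and whose faces of each parabolic type are counted by a product formula. Labeling its faces by cosets gives rational cluster parking functions. They form a homotopy Cohen--Macaulay complex, whose homology is the rational parking space of dimension $p^n$ twisted by the sign. The construction covers every such pair $(W,p)$, except for $99$ pairs of types $E$ and $F$ that we leave open. It is based on factorizations of a periodic braid into squares of dual generators.
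\end{abstract}

\section{Introduction}

\subsection{Rational associahedra}
We begin with the symmetric group. For coprime integers $a<b$, the lattice paths that stay above the diagonal of an $a\times b$ rectangle are counted by $\frac{1}{a+b}\binom{a+b}{a}$. Labeling their vertical steps gives $b^{a-1}$ \emph{rational parking functions}, which are permuted by $\mathfrak S_a$~\cite{ALW}. Armstrong, Rhoades and Williams~\cite{ARW} turned each path into a dissection of a $(b+1)$-gon. These dissections are the facets of a shellable complex, the \emph{rational associahedron}, which has
\begin{equation}\label{eq:kirkman}
  \frac{1}{a}\binom{a}{k+1}\binom{b+k}{k}
\end{equation}
faces of cardinality $k$. The case $b=ma+1$ is the generalized cluster complex $\Delta^{(m)}$ of Fomin and Reading~\cite{FR}.

The complex $\Delta^{(m)}$ exists for every finite real reflection group $W$. Douvropoulos and Josuat-Verg\`es~\cite{DJ2} labeled its faces by cosets of parabolic subgroups, and obtained the complex $\CPF^{(m)}$ of \emph{cluster parking functions}. They proved that its homology is the parking space of parameter $mh+1$ twisted by the sign, and that its positive part gives the parameter $mh-1$. Their last open problem asks for a rational version in type $A$.

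Rational parking spaces and rational Catalan numbers
\[
  \Cat_p(W):=\frac{1}{|W|}\prod_{i=1}^n(p+e_i)
\]
exist for every Weyl group and every $p$ coprime to $h$ (the $e_i$ are the exponents). So the problem makes sense in all types. The obstacle is that one first needs a rational associahedron of type $W$. The goal of this article is to construct both complexes.

\subsection{Complexes attached to words}
We replace polygons by words of reflections. Take the cycle $c=(5\,4\,3\,2\,1)\in\mathfrak S_5$ and the following word of $16$ transpositions:
\[
  12,\ 35,\ 13,\ 45,\ 14,\ 23,\ 15,\ 24,\ 25,\ 34,\quad 13,\ 23,\ 12,\ 13,\ 14,\ 15.
\]
Call a set of positions a face if its letters, read from left to right, begin a factorization of $c$ into four transpositions. The resulting complex has $f$-vector $(1,16,72,120,66)$, which is~\eqref{eq:kirkman} for $(a,b)=(5,7)$.

The explanation lies in the braid group. The Coxeter element $c$ has a lift $\delta$, and each reflection $t$ has a lift $\sigma_t$ called a \emph{dual generator}. To a word $\bt=(t_1,\dots,t_L)$ we attach a complex $\Gamma(\bt)$ as above, its labeled version $\CPF(\bt)$, and the braid
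\begin{equation}\label{eq:beta}
  \beta(\bt):=\sigma_{t_1}^2\cdots\sigma_{t_L}^2\,\delta^{-1}.
\end{equation}
We will see that the face numbers of $\Gamma(\bt)$ depend only on the conjugacy class of $\beta(\bt)$. In the example, $\beta(\bt)$ is conjugate to $\delta^7$.

\subsection{Main results}
We call $\bt$ a \emph{$p$-word} if $\beta(\bt)$ is conjugate to $\delta^p$. Such a word has $n(p+1)/2$ letters. We call $\bt$ \emph{full} if it contains Steinberg's list of all reflections as consecutive letters (these are the first ten letters in the example). Below, $\ell$ is the reflection length, $b_i^X$ are the Orlik--Solomon exponents of a flat $X$, and $N(X)$ and $W_X$ are its setwise and pointwise stabilizers.

\begin{theo}\label{theo:main}
Let $W$ be an irreducible finite real reflection group of rank $n$. Let $p$ be a positive integer such that $c^p$ is conjugate to $c$, and let $\bt$ be a full $p$-word.
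\begin{enumerate}
\item[(i)] The complex $\Gamma(\bt)$ is flag, pure of dimension $n-1$, and shellable. It has
\begin{equation}\label{eq:K}
  K_X(p):=\frac{1}{[N(X):W_X]}\prod_{i=1}^{\dim X}(p+b_i^X)
\end{equation}
faces of parabolic type $X$. In particular it has $\Cat_p(W)$ facets. It is homotopy equivalent to a wedge of $\Cat_{p-h}(W)$ spheres of dimension $n-1$.
\item[(ii)] The complex $\CPF(\bt)$ is homotopy Cohen--Macaulay, and homotopy equivalent to a wedge of $p^n$ spheres of dimension $n-1$. The character of $W$ on its top reduced homology is
\[
  w\mapsto(-1)^{\ell(w)}\,p^{\,n-\ell(w)}.
\]
\end{enumerate}
\end{theo}

In a Weyl group all characters are rational, so $c^p$ is conjugate to $c$ whenever $p$ is coprime to $h$. Up to the sign twist, the representation in (ii) is then the permutation representation on $Q/pQ$, where $Q$ is the root lattice~\cite{Som}. It is also the simple module of the rational Cherednik algebra with parameter $p/h$~\cite{BEG}.

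\begin{theo}\label{theo:exist}
Let $W$ be an irreducible Weyl group, and let $p>h$ be coprime to $h$. In types $F_4$, $E_6$, $E_7$, $E_8$, write $p=mh+q$ with $|q|<h/2$, and assume that $|q|=1$ or $m>|q|$. Then a full $p$-word exists and can be written explicitly. For $p=mh\pm1$, it can be chosen so that $\Gamma(\bt)$ is $\Delta^{(m)}$ or its positive part.
\end{theo}

The extra assumption excludes $9$, $9$, $22$ and $59$ values of $p$ in types $F_4$, $E_6$, $E_7$ and $E_8$, all at most $403$. We do not settle these cases. Also, $\Gamma(\bt)$ depends on the word $\bt$ and not only on $(W,p)$.

Let us situate these results. Besides~\cite{ARW}, the $\nu$-Tamari complexes of Ceballos, Padrol and Sarmiento~\cite{CPS} extend associahedra in types $A$ and $B$ by methods specific to these types. In general type, Galashin, Lam, Trinh and Williams~\cite{GLTW} found sets counted by $\Cat_p(W)$ using Hecke algebra traces, and Trinh and Williams~\cite{TW} found sets counted by rational Kirkman numbers. The closest work to ours is by Defant and Williams~\cite{DW}. We owe to them the idea of expanding squares of dual generators in the Hecke algebra in order to count factorizations. They also use the conjugacy of $c^p$ with $c$ to obtain rational Catalan and parking models. What we add is the simplicial complexes, their topology, and their enumeration by parabolic type.

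After the background in Section~\ref{sec:def}, the proofs take three steps.
\begin{itemize}
\item In Section~\ref{sec:top}, we find the topology of $\Gamma(\bt)$ and $\CPF(\bt)$ for any full word.
\item In Section~\ref{sec:count}, we read their face numbers in the Hecke algebra.
\item In Section~\ref{sec:words}, we construct $p$-words.
\end{itemize}
These are assembled in Section~\ref{sec:proof}, and Section~\ref{sec:open} lists open problems.

\section{Definitions and background}\label{sec:def}

\subsection{Noncrossing partitions and parking functions}
Let $W$ be a finite real reflection group acting on $V$, with simple reflections $S=\{s_1,\dots,s_n\}$, set of reflections $T$, longest element $w_\circ$ and Coxeter length $\ell_S$. Put $N=\#T$. A factorization of $w$ into $\ell(w)$ reflections is \emph{reduced}. We write $v\le w$ if $\ell(v)+\ell(v^{-1}w)=\ell(w)$; this is the reverse of the order used in~\cite{DJ2}.

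Let $c=s_1\cdots s_n$ be a standard Coxeter element, and let $\NC=\{\pi\in W:\pi\le c\}$. For $\pi\in\NC$, let $W_\pi$ be the pointwise stabilizer of the fixed space $V^\pi$. We use the following standard facts~\cite{Bes,BW}.
\begin{itemize}
\item $\NC$ is a lattice, and $\pi\mapsto\pi^{-1}c$ is an anti-automorphism of it.
\item The map $\pi\mapsto W_\pi$ is an order embedding, and $W_{\pi\wedge\pi'}=W_\pi\cap W_{\pi'}$.
\item A subword of a reduced factorization of $\pi\in\NC$ is a reduced factorization of an element below $\pi$. Moreover, $\pi$ is the join of its factors.
\end{itemize}
Moving a factor to the right end by conjugation shows that, for a reflection $t\le w$,
\begin{equation}\label{eq:link}
  \big(xt\le w\ \text{ and }\ \ell(xt)=\ell(x)+1\big)\iff x\le wt.
\end{equation}
Likewise, $tx\le w$ with $\ell(tx)=\ell(x)+1$ is equivalent to $x\le tw$.

The poset $\PF$ of \emph{parking functions}~\cite{ARR} consists of the cosets $wW_\pi$ with $\pi\in\NC$, ordered by reverse inclusion. The rank of $wW_\pi$ is $n-\ell(\pi)$.

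\begin{prop}[{\cite[Section~6]{DJ2}}]\label{prop:PF}
The poset $\PF$ is homotopy Cohen--Macaulay.
\end{prop}

\subsection{Dual generators}
Let $B$ be the braid group of $W$, with generators $\sigma_s$ for $s\in S$. Let $\tilde w\in B$ be the positive lift of $w\in W$, obtained from any $\ell_S$-reduced word. Put $\delta=\tilde c$ and $\theta=\tilde w_\circ^{\,2}$. The full twist $\theta$ is central, and $\delta^h=\theta$ if $W$ is irreducible.

\emph{Hurwitz moves} on a tuple replace two adjacent entries $(x,y)$ by $(y,y^{-1}xy)$, or conversely. Bessis~\cite{Bes} proved that the Hurwitz orbit of $(\sigma_{s_1},\dots,\sigma_{s_n})$ projects onto the set of reduced factorizations of $c$, and that each $t\in T$ has exactly one lift $\sigma_t$ among the entries of the tuples in this orbit. These lifts are the \emph{dual generators} of $c$.

A simple reflection $s$ is \emph{final} in $c$ if $\ell_S(cs)<\ell_S(c)$. In that case $c'=scs$ is again a standard Coxeter element, called a \emph{rotation} of $c$. Bringing the last entry of the tuple to the front by Hurwitz moves shows that the data attached to $c'$ are
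\begin{equation}\label{eq:rot}
  \delta'=\sigma_s\,\delta\,\sigma_s^{-1},\qquad \sigma'_{sts}=\sigma_s\,\sigma_t\,\sigma_s^{-1}.
\end{equation}
Any two standard Coxeter elements are connected by rotations. So a $p$-word for one of them gives a $p$-word for any other, by conjugating its letters.

A sequence $a_1,\dots,a_k$ in $S$ is \emph{admissible} if each $a_i$ is final in $a_{i-1}\cdots a_1\,c\,a_1\cdots a_{i-1}$. Its \emph{reflections} are $r_i=a_1\cdots a_{i-1}a_ia_{i-1}\cdots a_1$. Iterating~\eqref{eq:rot} gives
\begin{equation}\label{eq:adm}
  \sigma_{r_i}=g_i\,\sigma_{a_i}\,g_i^{-1},\qquad\text{where } g_i=\sigma_{a_1}^{-1}\cdots\sigma_{a_{i-1}}^{-1}.
\end{equation}
For example, $s_n,\dots,s_1$ is admissible. Some $\ell_S$-reduced word for $w_\circ$ is also admissible~\cite{Spe}, and its reflections list each element of $T$ once.

\subsection{The Fu\ss\ case}\label{sec:fuss}
Unless stated otherwise, $W$ is now irreducible and $c=c_\bullet c_\circ$ is bipartite. Here $c_\bullet$ and $c_\circ$ are the products of two lists $\bs_\bullet$ and $\bs_\circ$ of pairwise commuting simple reflections. The alternating word $\bs_\circ\bs_\bullet\bs_\circ\cdots$ with $h$ blocks is an admissible word for $w_\circ$. Its list of reflections $\br=(r_1,\dots,r_N)$ is the \emph{Steinberg word}.

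\begin{defi}
Let $\bt=(t_1,\dots,t_L)$ be a word in $T$. For $f=\{i_1<\dots<i_k\}\subset\{1,\dots,L\}$, put $t_f=t_{i_1}\cdots t_{i_k}$. For $w\in\NC$, define the simplicial complex
\[
  \Gamma_w(\bt):=\{f:\ t_f\le w\ \text{ and }\ \ell(t_f)=\#f\},
\]
and put $\Gamma(\bt):=\Gamma_c(\bt)$. For $f\in\Gamma(\bt)$, let $\underline f:=t_f^{-1}c\in\NC$. The \emph{parabolic type} of $f$ is the $W$-orbit of the flat $V^{\underline f}$, whose dimension is $\#f$. The word $\bt$ is \emph{full} if it has the form $\bu\,\br\,\bu'$.
\end{defi}

We need three known results on generalized cluster complexes. Let $m\ge1$.
\begin{enumerate}
\item[(F1)] $\Gamma(\bs_\bullet\br^m\bs_\circ)$ is $\Delta^{(m)}$, and $\Gamma(\br^m)$ is its positive part~\cite{BW,Tza}. See~\cite[Section~2]{JV} for this formulation.
\item[(F2)] For $w\in\NC$, the complex $\Gamma_w(\br)$ is pure of dimension $\ell(w)-1$ and shellable \cite[Proposition~3.1]{AT}.
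\item[(F3)] The two complexes in (F1) have respectively $K_X(mh+1)$ and $K_X(mh-1)$ faces of type $X$~\cite[Corollary~7.3]{DJ1}.
\end{enumerate}
The element attached to $f$ in~\cite{DJ1,DJ2} is $c_\bullet t_fc_\circ=c_\circ\,\underline f^{-1}c_\circ$. Its parabolic subgroup is the conjugate of ours by the fixed element $c_\circ$, so the difference of conventions is harmless.

\section{Topology of the complexes attached to a word}\label{sec:top}

\begin{prop}\label{prop:flag}
For any word $\bt$, the complex $\Gamma(\bt)$ is flag.
\end{prop}

\begin{proof}
Let $f$ be a set of at least three pairwise adjacent vertices, and let $j$ be its largest element. By induction, $f'=f\setminus\{j\}$ is a face. For $i\in f'$, the edge $\{i,j\}$ gives $t_i\le ct_j$ by~\eqref{eq:link}. Since $t_{f'}$ is the join of these $t_i$, we get $t_{f'}\le ct_j$. By~\eqref{eq:link} again, $f$ is a face.
\end{proof}

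\begin{prop}\label{prop:shell}
If $\bt$ is full and $w\in\NC$, then $\Gamma_w(\bt)$ is pure of dimension $\ell(w)-1$ and shellable.
\end{prop}

\begin{proof}
We use induction on the length of $\bt$, for all $w$ at once. The case $\bt=\br$ is (F2). Otherwise $\bt=\bt't$ or $\bt=t\bt'$, where $\bt'$ is full and $t\in T$.

If $t\not\le w$, the new position is not a vertex, and the complex is $\Gamma_w(\bt')$. If $t\le w$, the deletion of the new vertex is $\Gamma_w(\bt')$. By~\eqref{eq:link}, its link is $\Gamma_{wt}(\bt')$ or $\Gamma_{tw}(\bt')$. By induction, the deletion and the link are pure and shellable, of dimensions $\ell(w)-1$ and $\ell(w)-2$. A shelling of the deletion, followed by the cone over a shelling of the link, is a shelling of $\Gamma_w(\bt)$.
\end{proof}

We now label the faces, in the way this is done for $\Delta^{(m)}$ in~\cite{DJ2}.

\begin{defi}
The poset $\CPF(\bt)$ of \emph{cluster parking functions} of $\bt$ consists of the pairs $(wW_{\underline f},f)$ with $w\in W$ and $f\in\Gamma(\bt)$. It is ordered as a subposet of $\PF\times\Gamma(\bt)$, and $W$ acts on the first component.
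\end{defi}

If $f'\subset f$, then $W_{\underline{f'}}\supset W_{\underline f}$. So the elements below $(wW_{\underline f},f)$ correspond bijectively to the subsets of $f$. Moreover, $\underline f$ is the meet of the elements $\underline{\{i\}}$ for $i\in f$, so
\[
  wW_{\underline f}=\bigcap_{i\in f}wW_{\underline{\{i\}}}.
\]
Thus each element is determined by the atoms below it, and $\CPF(\bt)$ is the face poset of a simplicial complex. An element of $W$ that preserves a face fixes each of its vertices. The quotient of $\CPF(\bt)$ by $W$ is $\Gamma(\bt)$.

\begin{prop}\label{prop:CM}
If $\bt$ is full, then $\CPF(\bt)$ is homotopy Cohen--Macaulay of dimension $n-1$.
\end{prop}

\begin{proof}
We follow the argument of~\cite[Section~6]{DJ2}. The projection $\CPF(\bt)\to\PF$ preserves the order and the rank. The preimage of the order ideal generated by $wW_\pi$ consists of the pairs $(wW_{\underline f},f)$ with $\pi\le\underline f$. This condition is equivalent to $t_f\le c\pi^{-1}$, so the preimage is isomorphic to $\Gamma_{c\pi^{-1}}(\bt)$. By Proposition~\ref{prop:shell}, it is homotopy Cohen--Macaulay, of the same rank as $wW_\pi$.

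Quillen's theorem~\cite[Corollary~9.7]{Qui} says that the source of a strictly increasing poset map is homotopy Cohen--Macaulay, provided the target is, and provided the preimage of each principal order ideal is homotopy Cohen--Macaulay of the same dimension as that ideal. We apply it after removing the two bottom elements, using Proposition~\ref{prop:PF}.
\end{proof}

\section{Face numbers}\label{sec:count}

\subsection{Expansion in the Hecke algebra}
Let $R=\mathbb C[[\varepsilon]]$, and let $\cH$ be the quotient of the group algebra $R[B]$ by the relations $\sigma_s^2=1+\varepsilon\sigma_s$. The same relation holds for every conjugate of a generator, hence for the dual generators. The algebra $\cH$ is free over $R$ and reduces to $\mathbb C[W]$ modulo $\varepsilon$. By lifting idempotents, it is a product of matrix algebras over $R$, one for each irreducible character $\chi$ of $W$. The traces on these factors identify the cocenter $\cH/[\cH,\cH]$ with a free $R$-module.

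Call a conjugacy class $C$ of $W$ \emph{parabolic} if it contains a standard Coxeter element $c_J$ of a standard parabolic subgroup $W_J$. Parabolic classes correspond bijectively to $W$-orbits of flats, by taking fixed spaces. For such a class we put
\[
  b_C:=\tilde c_J^{\,-1}\in B.
\]
The conjugacy class of $b_C$ in $B$ depends only on $C$. Indeed, $c_J$ has minimal Coxeter length in $C$, and the elements of minimal length in a class have conjugate positive lifts~\cite[Theorem~3.2.9]{GP}. For any other class $C$, let $b_C$ be an arbitrary lift of an element of $C$.

By Nakayama's lemma, the $b_C$ give a basis of the cocenter. For $x\in\cH$, let $\kappa_C(x)\in R$ be the coordinate of $x$ on $b_C$. We write $\ell(C)$ for the reflection length of the elements of $C$.

\begin{lemm}\label{lemm:val}
If $b\in B$ has image $w\in W$ and $\ell(w)-\ell(C)\ge k\ge0$, then $\varepsilon^k$ divides $\kappa_C(b)$.
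\end{lemm}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. If $k\ge1$, the class $C'$ of $w$ is not $C$. Choose a conjugate $b'$ of $b_{C'}$ with image $w$, so that $\kappa_C(b')=0$.

The pure braid group is normally generated by the $\sigma_s^2$. Hence $b=b'\tau_1^{\pm2}\cdots\tau_j^{\pm2}$, where the $\tau_i$ are conjugates of generators. Using $\tau^{\pm2}=1\pm\varepsilon\tau^{\pm1}$ on one factor at a time, we get
\[
  b-b'=\varepsilon\sum_{i=1}^j\pm b_i\qquad\text{in }\cH,
\]
where each $b_i$ is a braid whose image is $wt$ for some reflection $t$. Since $\ell(wt)\ge\ell(w)-1$, the induction hypothesis applies to each $b_i$.
\end{proof}

\begin{lemm}\label{lemm:simple}
Let $t_1\cdots t_k$ be a reduced factorization of an element of $\NC$. Then $(\sigma_{t_1}\cdots\sigma_{t_k})^{-1}\delta$ is conjugate in $B$ to some $\tilde c_J$.
\end{lemm}

\begin{proof}
We use induction on $k$, for all finite $W$ and all standard $c$. The case $k=0$ is clear.

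The reflection $t_1$ is some $r_i$ in an admissible word for $w_\circ$. After the first $i$ rotations, it becomes a simple reflection with which the Coxeter element begins. By~\eqref{eq:rot}, we may therefore assume $t_1=s_1$. Then $\sigma_{t_1}^{-1}\delta$ is the positive lift of $s_2\cdots s_n$, and $t_2\cdots t_k\le s_2\cdots s_n$. By their definition through Hurwitz moves, the dual generators of $s_2\cdots s_n$ are dual generators of $c$. So we can apply the induction hypothesis in $W_{S\setminus\{s_1\}}$.
\end{proof}

\begin{prop}\label{prop:count}
Let $\bt$ be any word, and let $C$ be the parabolic class corresponding to a flat $X$. The number of faces of type $X$ in $\Gamma(\bt)$ is the coefficient of $\varepsilon^{\,n-\ell(C)}$ in $\kappa_C(\beta(\bt))$.
\end{prop}

\begin{proof}
For a set of positions $f$, let $\sigma_f$ be the ordered product of the $\sigma_{t_i}$ with $i\in f$. Expanding~\eqref{eq:beta} in $\cH$ gives
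\[
  \beta(\bt)=\sum_{f\subset\{1,\dots,L\}}\varepsilon^{\#f}\,\sigma_f\,\delta^{-1}.
\]
We always have $\#f+\ell(t_fc^{-1})\ge n$, with equality if and only if $f$ is a face.

If $f$ is not a face, then by Lemma~\ref{lemm:val} its term contributes to $\kappa_C$ a series of order at least $\#f+\ell(t_fc^{-1})-\ell(C)$. This is larger than $n-\ell(C)$.

If $f$ is a face, then $\sigma_f\delta^{-1}$ is conjugate to $(\sigma_f^{-1}\delta)^{-1}$. By Lemma~\ref{lemm:simple}, it is conjugate to $b_{C'}$, where $C'$ is the class of $\underline f$. So this term contributes $\varepsilon^{\#f}=\varepsilon^{\,n-\ell(C)}$ if $C'=C$, and $0$ otherwise.
\end{proof}

\subsection{Periodic braids}
Since $\theta$ is central and lies in $1+\varepsilon\cH$, its logarithm $\Lambda$ is a well-defined central element of $\varepsilon\cH$. The next lemma says that, in the cocenter, $\delta^p$ belongs to the Fu\ss\ family with a fractional parameter. Its proof is the usual computation of traces of roots of the full twist, see~\cite{BM,GLTW}.

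\begin{lemm}\label{lemm:per}
If $c^p$ is conjugate to $c$, then $\delta^p$ and $\delta^{-1}\exp\big(\frac{p+1}{h}\Lambda\big)$ have the same image in the cocenter.
\end{lemm}

\begin{proof}
Put $\gamma=\delta\exp(-\Lambda/h)$. Then $\gamma^h=1$, and $\gamma$ reduces to $c$ modulo $\varepsilon$. In the matrix factor indexed by $\chi$, the trace of $\gamma^j$ is a sum of roots of unity. So it is a constant series, equal to $\chi(c^j)$.

The elements $c^p$, $c$ and $c^{-1}$ are conjugate, so $\gamma^p$ and $\gamma^{-1}$ have the same trace in each factor. The central element $\exp(p\Lambda/h)$ is a scalar in each factor, and multiplying by it gives the result.
\end{proof}

\begin{prop}\label{prop:K}
If $c^p$ is conjugate to $c$ and $\bt$ is a $p$-word, then $\Gamma(\bt)$ has $K_X(p)$ faces of type $X$.
\end{prop}

\begin{proof}
Let $C$ be the class corresponding to $X$. Let $P(y)$ be the coefficient of $\varepsilon^{\,n-\ell(C)}$ in $\kappa_C(\delta^{-1}\exp(y\Lambda))$. Since $\Lambda\in\varepsilon\cH$, this is a polynomial in $y$.

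We show in Lemma~\ref{lemm:D} below that $\theta=\sigma_{r_1}^2\cdots\sigma_{r_N}^2$. Hence $\beta(\br^m)=\delta^{-1}\exp(m\Lambda)$ for every integer $m\ge1$. Proposition~\ref{prop:count} and (F3) give $P(m)=K_X(mh-1)$ for all these $m$. So $P(y)=K_X(yh-1)$ as polynomials.

By Proposition~\ref{prop:count} and Lemma~\ref{lemm:per}, the number of faces of type $X$ in $\Gamma(\bt)$ is $P(\frac{p+1}{h})=K_X(p)$.
\end{proof}

\section{Construction of the words}\label{sec:words}

\subsection{Two identities}
In this subsection, $c$ is any standard Coxeter element.

\begin{lemm}\label{lemm:signs}
Let $a_1,\dots,a_k$ be an admissible sequence with reflections $r_1,\dots,r_k$, and let $\eta_1,\dots,\eta_k\in\{\pm1\}$. Then
\[
  \sigma_{a_1}^{\eta_1}\cdots\sigma_{a_k}^{\eta_k}
  =\Big(\prod_{i\,:\,\eta_i=1}\sigma_{r_i}^2\Big)\,\sigma_{a_1}^{-1}\cdots\sigma_{a_k}^{-1},
\]
where the product is taken in increasing order of $i$. In particular, every braid $\sigma_{s_n}^{\pm1}\cdots\sigma_{s_1}^{\pm1}$ is $\beta(\bu)$ for some word $\bu$.
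\end{lemm}

\begin{proof}
Write $\sigma_{a_i}=\sigma_{a_i}^2\sigma_{a_i}^{-1}$ whenever $\eta_i=1$, and move the squares to the left using~\eqref{eq:adm}. For the last statement, take the sequence $s_n,\dots,s_1$.
\end{proof}

For $v\in W$, let $\Inv(v)=\{t\in T:\ell_S(tv)<\ell_S(v)\}$. We define the negative lift $\bar v$ and a pure braid $D_v$ by
\[
  \bar v:=\big(\widetilde{v^{-1}}\big)^{-1},\qquad
  D_v:=\tilde v\,\bar v^{-1}=\tilde v\,\widetilde{v^{-1}}.
\]
The case $v=w_\circ$ of the next lemma is a known factorization of the full twist, see~\cite{DW}. The signed words in the proof are Mikado braids, see~\cite{DG}.

\begin{lemm}\label{lemm:D}
Let $r_1,\dots,r_N$ be the reflections of an admissible word for $w_\circ$. For every $v\in W$, we have
\[
  D_v=\prod_{i\,:\,r_i\in\Inv(v)}\sigma_{r_i}^2
  \qquad\text{and}\qquad
  \theta\,D_v^{-1}=D_{vw_\circ}.
\]
In particular, $\theta=\sigma_{r_1}^2\cdots\sigma_{r_N}^2$.
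\end{lemm}

\begin{proof}
Let $a_1,\dots,a_N$ be the word, and put $v_i=a_i\cdots a_1v$. We have $\ell_S(v_i)<\ell_S(v_{i-1})$ if and only if $r_i\in\Inv(v)$. So $\tilde v_{i-1}=\sigma_{a_i}^{\eta_i}\tilde v_i$, where $\eta_i=1$ if $r_i\in\Inv(v)$ and $\eta_i=-1$ otherwise. As $v_N=w_\circ v$, it follows that
\[
  D_v=\sigma_{a_1}^{\eta_1}\cdots\sigma_{a_N}^{\eta_N}\;\widetilde{w_\circ v}\;\widetilde{v^{-1}}
     =\sigma_{a_1}^{\eta_1}\cdots\sigma_{a_N}^{\eta_N}\;\sigma_{a_N}\cdots\sigma_{a_1}.
\]
Lemma~\ref{lemm:signs} now gives the first formula. For the second, we use $\widetilde{v^{-1}}\,\widetilde{vw_\circ}=\tilde w_\circ$ to compute
\[
  D_vD_{vw_\circ}=\tilde v\,\tilde w_\circ\,\widetilde{w_\circ v^{-1}}
  =\tilde w_\circ\,\widetilde{w_\circ vw_\circ}\;\widetilde{w_\circ v^{-1}}=\theta.\qedhere
\]
\end{proof}

By these two lemmas, we obtain an explicit $p$-word as soon as we conjugate $\delta^p$ to a braid of the form
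\begin{equation}\label{eq:form}
  D_{u_1}\cdots D_{u_j}\;\sigma_{s_n}^{\pm1}\cdots\sigma_{s_1}^{\pm1}.
\end{equation}
We do this in two ways.

\subsection{A construction in all types}
Here $c=c_\bullet c_\circ$ is bipartite.

\begin{lemm}\label{lemm:step}
For each $u\in W$, there are $x,y\in W$ such that $\bar u\,\delta\,\overline{uc}^{\,-1}=D_x^{-1}D_y$.
\end{lemm}

\begin{proof}
Write $c_\bullet=aa'$, where $a$ is the product of the letters of $\bs_\bullet$ that are right descents of $u$. Write $c_\circ=b'b$, where $b$ is the product of the letters of $\bs_\circ$ that are right descents of $uc_\bullet$. Put $x=ua$ and $y=xa'b'$.

The letters in each list commute. So, when we multiply $u$ by $c$ letter by letter, the Coxeter length decreases from $u$ to $x$, increases from $x$ to $y$, and decreases from $y$ to $uc$. This gives
\[
  \bar u\,\tilde a=\bar x,\qquad
  \tilde a'\,\tilde b'=\tilde x^{-1}\tilde y,\qquad
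  \bar y\,\tilde b=\overline{uc}.
\]
Therefore $\bar u\,\delta\,\overline{uc}^{\,-1}=\bar x\,\tilde x^{-1}\,\tilde y\,\bar y^{-1}=D_x^{-1}D_y$.
\end{proof}

\begin{prop}\label{prop:uniform}
Assume that $c^q$ is conjugate to $c$, and let $m\ge|q|$. Then there is an $(mh+q)$-word.
\end{prop}

\begin{proof}
Choose $u\in W$ such that $uc^q=c^{-1}u$. We apply Lemma~\ref{lemm:step} $|q|$ times along the powers of $c$, taking inverses if $q<0$. This shows that $\bar u\,\delta^q\,\overline{uc^q}^{\,-1}$ is a product of $|q|$ factors of the form $D_x^{-1}D_y$.

For all $s\in S$ and $v\in W$, we have $\overline{sv}=\sigma_s^{\pm1}\bar v$. Hence
\[
  \overline{uc^q}\;\bar u^{-1}=\overline{c^{-1}u}\;\bar u^{-1}=\sigma_{s_n}^{\pm1}\cdots\sigma_{s_1}^{\pm1}.
\]
Now $\bar u\,\delta^{mh+q}\,\bar u^{-1}=\theta^m\,\bar u\,\delta^q\,\bar u^{-1}$. Since $\theta$ is central, we can use $|q|$ of its $m$ copies to replace each $D_x^{-1}$ by $D_{xw_\circ}$. Each remaining copy is $D_{w_\circ}$. The result has the form~\eqref{eq:form}.
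\end{proof}

\subsection{The classical types}
In types $A$, $B$ and $D$, no lower bound on the parameter is needed. We work in the braid group of type $B_r$, with generators $\sigma_0,\dots,\sigma_{r-1}$, viewed as the braid group of $r$ points in $\mathbb C^*$~\cite{KP}. The base points lie on the positive real axis and are numbered from the inside out. Products are read from left to right.

The pairwise commuting elements
\[
  Y_i=\sigma_{i-1}\cdots\sigma_1\sigma_0\sigma_1\cdots\sigma_{i-1}\qquad(1\le i\le r)
\]
turn the $i$th point once along its circle around $0$. The element $\rho=\sigma_0\cdots\sigma_{r-1}$ is conjugate to the rotation of a regular $r$-gon through the angle $2\pi/r$. The next lemma is a variant of the description of torus knots as monotone braids, see~\cite{GL}.

\begin{lemm}\label{lemm:circles}
Let $p>0$ be coprime to $r$. Let $k_0,\dots,k_r$ be integers with $|k_j-pj/r|<1$, so that $k_0=0$ and $k_r=p$. Then, for some choice of signs, $\rho^p$ is conjugate to
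\[
  \Big(\prod_{j=0}^{r-1}Y_{r-j}^{\,k_{j+1}-k_j}\Big)\,\sigma_1^{\pm1}\cdots\sigma_{r-1}^{\pm1}.
\]
\end{lemm}

\begin{proof}
Put $x_j=pj/r$. The conjugacy class of $\rho^p$ is represented by the loop in which, for $0\le j<r$, a point travels uniformly on the unit circle from argument $2\pi x_j$ to argument $2\pi x_{j+1}$. At all times the $r$ arguments are distinct modulo $2\pi$. So we may change the moduli freely without changing the free homotopy class.

We use this freedom to split the loop into two phases. In the first, the point of index $j$ makes its journey on the circle of radius $r-j$. In the second, the points move radially: the innermost one, which has arrived on the positive real axis, moves out to radius $r$, and each of the others moves inward by one unit.

At both ends of each phase, we connect the configuration to the base configuration by turning the point of argument $2\pi x_j$ through the angle $2\pi(k_j-x_j)$. The first phase then becomes the product of powers of the $Y_i$ in the statement.

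In the second phase, the outgoing point stays on the positive real axis. Each other point leaves this axis through an angle whose absolute value is strictly between $0$ and $2\pi$, moves inward, and returns through the opposite angle. These angles can be shrunk without changing their signs, and without creating a collision. So the outgoing point passes the others one after another, each on a definite side. This is a braid $\sigma_1^{\pm1}\cdots\sigma_{r-1}^{\pm1}$.
\end{proof}

\begin{prop}\label{prop:classical}
In types $A$, $B$ and $D$, there is a $p$-word for every $p>0$ coprime to $h$.
\end{prop}

\begin{proof}
In each type we map the braid group of type $B_r$ to $B$, in such a way that $\rho$ goes to the positive lift of a standard Coxeter element.

\emph{Type $A_n$.} Take $r=n+1=h$, and send $\sigma_0$ to $1$. The image of $Y_i$ is $D_v$ with $v=s_{i-1}\cdots s_1$. Choose $k_j=\lfloor pj/r\rfloor$, so that all exponents $k_{j+1}-k_j$ are nonnegative.

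\emph{Types $B_n$ and $D_n$.} In type $B_n$, take $r=n$ and the identity map. In type $D_n$, take $r=n-1$, send $\sigma_0$ to the product of the two commuting generators at the fork of the diagram, and send the other generators to the remaining ones in order. In both cases $h=2r$, so $p$ is odd and coprime to $r$. The image of $Y_i$ is the positive lift of an involution $v$, so the image of $Y_i^2$ is $D_v$.

For $0\le j<r$, let $k_j$ be the even integer nearest to $pj/r$. It satisfies $|k_j-pj/r|<1$, because $pj/r$ is not an odd integer. The sequence $k_0,\dots,k_r$ is weakly increasing. Its differences are even, except for the last one, which is odd and is the exponent of $Y_1=\sigma_0$. So the braid in Lemma~\ref{lemm:circles} is a product of elements $Y_i^2$, followed by $\sigma_0\sigma_1^{\pm1}\cdots\sigma_{r-1}^{\pm1}$.

In each case we obtain a braid of the form~\eqref{eq:form}, for a suitable numbering of $S$. This gives a $p$-word for the corresponding standard Coxeter element. By~\eqref{eq:rot}, we get one for the bipartite Coxeter element.
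\end{proof}

For $\mathfrak S_5$ and $p=2$, the proof gives the word $13,23,12,13,14,15$, which is the end of the example in the introduction.

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{theo:exist}]
Let $p=mh\pm1$ with $m\ge1$. By Lemma~\ref{lemm:D},
\[
  \beta(\br^m)=\delta^{mh-1}
  \qquad\text{and}\qquad
  \beta(\bs_\bullet\br^m\bs_\circ)=\tilde c_\bullet\,\delta^{mh+1}\,\tilde c_\bullet^{\,-1}.
\]
Together with (F1), this settles these values of $p$. There are no others in type $G_2$.

In the remaining cases, there is a $(p-h)$-word $\bu$. It is given by Proposition~\ref{prop:classical} in the classical types, and by Proposition~\ref{prop:uniform} in types $E$ and $F$. Then $\br\bu$ is full, and $\beta(\br\bu)=\theta\,\beta(\bu)$ is conjugate to $\delta^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Propositions~\ref{prop:flag}, \ref{prop:shell} and~\ref{prop:K} give all of (i) except the number of spheres. The facets correspond to $X=V$, for which the $b_i^X$ are the exponents $e_i$ and $[N(X):W_X]=|W|$.

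By Proposition~\ref{prop:CM}, $\CPF(\bt)$ is homotopy equivalent to a wedge of $(n-1)$-spheres. A face of $\Gamma(\bt)$ of type $X$ has dimension $\dim X-1$, and the faces above it form one orbit isomorphic to $W/W_X$. By the Hopf trace formula, the character of the top reduced homology is
\[
  \sum_{[X]}(-1)^{n-\dim X}\,K_X(p)\,\operatorname{Ind}_{W_X}^W\mathbf 1,
\]
where the sum is over orbits of flats. The value of this sum at $w$ is a polynomial in $p$. For $p=mh-1$, it equals $(-1)^{\ell(w)}p^{\,n-\ell(w)}$, by (F3) and the main theorem of~\cite{DJ2}. So the equality holds for all $p$. Taking $w$ to be the identity gives $p^n$ spheres, which proves (ii).

The rational homology of $\Gamma(\bt)=\CPF(\bt)/W$ is the invariant part of that of $\CPF(\bt)$. By the Shephard--Todd formula, its dimension in degree $n-1$ is
\[
  \frac1{|W|}\sum_{w\in W}(-1)^{\ell(w)}p^{\,n-\ell(w)}=\frac1{|W|}\prod_{i=1}^n(p-e_i).
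\]
This is $\Cat_{p-h}(W)$, because the multiset of exponents is invariant under $e\mapsto h-e$.
\end{proof}

The $h$-vectors follow in the same way. Let $\operatorname{Des}(W_X;z)$ denote the descent polynomial of $W_X$.

\begin{prop}
If $W$ is a Weyl group and $\bt$ is as in Theorem~\ref{theo:main}, then
\begin{align*}
  h(\Gamma(\bt);z)&=\sum_{[X]}\frac{\prod_{i=1}^{\dim X}(p-b_i^X)}{[N(X):W_X]}\;z^{\dim X},\\
  h(\CPF(\bt);z)&=\sum_{X}\prod_{i=1}^{\dim X}(p-b_i^X)\cdot z^{\dim X}\operatorname{Des}(W_X;z),
\end{align*}
where the first sum is over orbits of flats and the second is over all flats.
\end{prop}

\begin{proof}
By~\eqref{eq:K}, both sides of each formula are polynomials in $p$. They agree for $p=mh+1$ by (F3) and~\cite[Sections~7 and~9]{DJ2}.
\end{proof}

Thus $h_j(\Gamma(\bt))$ is a rational Narayana number: it counts the $W$-orbits in $Q/pQ$ whose stabilizer has rank $n-j$~\cite{Som}. In type $A_{a-1}$ with $p=b$, summing~\eqref{eq:K} over the orbits of flats of dimension $k$ gives~\eqref{eq:kirkman}.

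\section{Open problems}\label{sec:open}

\begin{open}
Remove the $99$ exceptions in Theorem~\ref{theo:exist}. It would suffice to find a $p$-word for each $p$ coprime to $h$ with $1<p<h-1$ in types $E$ and $F$, which makes $14$ cases. A uniform proof of Proposition~\ref{prop:classical} for all Weyl groups would be better.
\end{open}

\begin{open}
All full $p$-words give complexes with the same face numbers by parabolic type. Are these complexes connected by local moves? In type $A$, is the rational associahedron of~\cite{ARW} one of them?
\end{open}

\begin{open}
Josuat-Verg\`es~\cite{JV} constructed an action of the dihedral group of order $2(mh+2)$ on $\CPF^{(m)}$. Is there a larger complex, homotopy equivalent to $\CPF(\bt)$, with a natural action of the dihedral group of order $2(p+1)$?
\end{open}

\begin{thebibliography}{99}
\small
\bibitem{ALW} D.~Armstrong, N.~Loehr, G.~Warrington, Rational parking functions and Catalan numbers, \emph{Ann. Comb.} 20 (2016).
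\bibitem{ARR} D.~Armstrong, V.~Reiner, B.~Rhoades, Parking spaces, \emph{Adv. Math.} 269 (2015).
\bibitem{ARW} D.~Armstrong, B.~Rhoades, N.~Williams, Rational associahedra and noncrossing partitions, \emph{Electron. J. Combin.} 20(3) (2013).
\bibitem{AT} C.~Athanasiadis, E.~Tzanaki, Shellability and higher Cohen--Macaulay connectivity of generalized cluster complexes, \emph{Israel J. Math.} 167 (2008).
\bibitem{BEG} Y.~Berest, P.~Etingof, V.~Ginzburg, Finite-dimensional representations of rational Cherednik algebras, \emph{Int. Math. Res. Not.} (2003).
\bibitem{Bes} D.~Bessis, The dual braid monoid, \emph{Ann. Sci. \'Ecole Norm. Sup.} 36 (2003).
\bibitem{BW} T.~Brady, C.~Watt, Non-crossing partition lattices in finite real reflection groups, \emph{Trans. Amer. Math. Soc.} 360 (2008).
\bibitem{BM} M.~Brou\'e, J.~Michel, Sur certains \'el\'ements r\'eguliers des groupes de Weyl et les vari\'et\'es de Deligne--Lusztig associ\'ees, \emph{Progr. Math.} 141 (1997).
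\bibitem{CPS} C.~Ceballos, A.~Padrol, C.~Sarmiento, Geometry of $\nu$-Tamari lattices in types $A$ and $B$, \emph{Trans. Amer. Math. Soc.} 371 (2019).
\bibitem{DW} C.~Defant, N.~Williams, Noncrossing combinatorics, the full twist, and decategorification of knot invariants, arXiv:2608.06225.
\bibitem{DG} F.~Digne, T.~Gobet, Dual braid monoids, Mikado braids and positivity in Hecke algebras, \emph{Math. Z.} 285 (2017).
\bibitem{DJ1} T.~Douvropoulos, M.~Josuat-Verg\`es, The generalized cluster complex: refined enumeration of faces and related parking spaces, \emph{SIGMA} 19 (2023), 069.
\bibitem{DJ2} T.~Douvropoulos, M.~Josuat-Verg\`es, Cluster parking functions, arXiv:2402.03052.
\bibitem{FR} S.~Fomin, N.~Reading, Generalized cluster complexes and Coxeter combinatorics, \emph{Int. Math. Res. Not.} (2005).
\bibitem{GL} P.~Galashin, T.~Lam, Monotone links in DAHA and EHA, preprint (2023).
\bibitem{GLTW} P.~Galashin, T.~Lam, M.-T.~Trinh, N.~Williams, Rational noncrossing Coxeter--Catalan combinatorics, \emph{Proc. London Math. Soc.} 129 (2024).
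\bibitem{GP} M.~Geck, G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.
\bibitem{JV} M.~Josuat-Verg\`es, Cluster parking functions II: $q,t$-dihedral sieving via diagonal coinvariants, arXiv:2607.04999.
\bibitem{KP} R.~Kent, D.~Peifer, A geometric and algebraic description of annular braid groups, \emph{Internat. J. Algebra Comput.} 12 (2002).
\bibitem{Qui} D.~Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, \emph{Adv. Math.} 28 (1978).
\bibitem{Som} E.~Sommers, A family of affine Weyl group representations, \emph{Transform. Groups} 2 (1997).
\bibitem{Spe} D.~Speyer, Powers of Coxeter elements in infinite groups are reduced, \emph{Proc. Amer. Math. Soc.} 137 (2009).
\bibitem{TW} M.-T.~Trinh, N.~Williams, Partial resolutions and noncrossing combinatorics, arXiv:2601.17293.
\bibitem{Tza} E.~Tzanaki, Faces of generalized cluster complexes and noncrossing partitions, \emph{SIAM J. Discrete Math.} 22 (2008).
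\end{thebibliography}

\end{document}
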